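\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Dense orbits in the limit sphere of a homogeneous polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every orbit of a nonlinear homogeneous polynomial that enters a certain ball, the limit ball, tends to zero. Cardeccia and Muro asked whether an orbit can be dense in the boundary of this ball, apart from the power maps of $\C$. We show that it can: $(x,y)\mapsto(x^3+y^3,-3x^2y)$ is chaotic on the unit sphere of a suitable norm on $\C^2$. We prove that in finite complex dimension $n\ge2$ such an orbit exists only if $n=2$ and the polynomial lifts a Latt\`es map. In infinite dimension we construct a quadratic polynomial on real $\ell_2$ which is mixing and chaotic on its limit sphere. On complex $\ell_2$ this is impossible, but an orbit can be dense in a topological sphere arbitrarily close to the limit sphere.
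\end{abstract}

\maketitle

\section{Introduction}

A self-map of a Banach space $X$ is called \textit{hypercyclic} when one of its orbits is dense. Many linear operators are hypercyclic \cite{GP}, and so are some nonlinear homogeneous polynomials on non-normable spaces \cite{Per,CM18}. On a Banach space, however, Bernardes \cite{Ber} showed that an $m$-homogeneous polynomial $P$ with $m\ge2$ is never hypercyclic. Indeed, an orbit that enters the open ball of radius $r_P=\|P\|^{1/(1-m)}$ converges to $0$. This ball is the \textit{limit ball} of $P$, and its boundary is the \textit{limit sphere}.

Cardeccia and Muro \cite{CM} investigated how large the remaining orbits can be. They proved that every orbit is nowhere dense, although an orbit may be weakly dense and may meet every ball of a fixed radius. They also proved that the closure of an orbit contains no sphere centered at the origin, with the possible exception of the limit sphere. The exception occurs for $z\mapsto z^2$ on $\C$, and they left open whether it occurs in any nontrivial case \cite[Section 2.2]{CM}. Their problem leads to the following questions.
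\begin{enumerate}
\item Is there a complex Banach space of dimension greater than one, and a homogeneous polynomial on it, with an orbit dense in the limit sphere?
\item In which finite dimensions can this happen, and for which polynomials?
\item Can it happen on an infinite dimensional Hilbert space?
\end{enumerate}

We answer the first question affirmatively with an explicit cubic polynomial on $\C^2$ (Theorem \ref{example}). Our main result, Theorem \ref{rigidity}, answers the second: \textit{no norm on $\C^n$, $n\geq3$, admits such a polynomial, and for $n=2$ the polynomial must lift a Latt\`es map}. The answer to the third depends on the scalars. It is yes on real $\ell_2$ (Theorem \ref{real}). It is no on complex $\ell_2$ (Proposition \ref{nohilbert}), although there an orbit can be dense in a set arbitrarily close to the limit sphere (Theorem \ref{complex}). One case is not settled here: we do not know whether some infinite dimensional \textit{complex} Banach space supports a polynomial with an orbit dense in the limit sphere itself.

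The difficulty lies in the triangle inequality. Latt\`es maps exist on $\PP^k$ for every $k$, and their polynomial lifts have orbits which are dense in the boundary of the basin of the origin. The problem is to decide when a basin with such an orbit can be convex. Our example rests on an inequality for the Weierstrass functions of the hexagonal lattice, which fails for the square lattice. The proof of Theorem \ref{rigidity} starts from Alexandrov's theorem on second derivatives of convex functions. If the Levi form of the norm is degenerate almost everywhere, we show that the sphere contains complex affine faces, and that these obstruct transitivity. Otherwise we are in the Latt\`es case, where the Lipschitz continuity of the norm leaves only dimension two.

The closest earlier work is that of Berteloot and Loeb \cite{BL98,BL01} and of Dupont \cite{Du}. They described the basins of lifts of Latt\`es maps by means of theta functions, as pseudoconvex domains with non-injective proper self-maps. The formula defining our norm is a case of their description. What we add to it is convexity. We also rely on the characterization of Latt\`es maps by Berteloot and Dupont \cite{BD}, stated below as Theorem \ref{BD}.

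\section{Polynomials that preserve the limit sphere}

\subsection{Preliminaries}
Scalars are complex, except in Section \ref{secreal}. Polynomials $P:X\to X$ are nonzero, continuous and homogeneous of degree $m\ge2$, and $S_X$ is the unit sphere. As in \cite{CM}, the \textit{Julia set} $J_P$ is the boundary of $\{x:P^k(x)\to0\}$. A homothety conjugates $P$ to $P/\|P\|$, so we may always assume that $\|P\|=r_P=1$.

We will use Birkhoff's theorem \cite{GP}. A continuous self-map of a separable complete metric space without isolated points has a dense orbit if and only if it is topologically transitive, and then the points with dense orbit form a residual set. The map is \textit{chaotic} if, in addition, its periodic points are dense. The next observation is essentially in \cite{CM}.

\begin{proposition}\label{multiplicative}
Let $\dim X\ge2$ and $\|P\|=1$. If the closure of an orbit contains $S_X$, then the orbit lies in $S_X$ and
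\begin{equation}\label{mult}
\|P(x)\|=\|x\|^m\qquad\text{for every }x\in X.
\end{equation}
\end{proposition}
\begin{proof}
If $\|P(u)\|<1$ for some $u\in S_X$, the orbit enters the limit ball. Then it converges and has countable closure, which is absurd. This proves \eqref{mult}. By \eqref{mult}, an orbit that starts outside $S_X$ tends to $0$ or to $\infty$.
\end{proof}

\begin{proposition}\label{nohilbert}
On a complex Hilbert space of dimension at least two, no polynomial has an orbit dense in its limit sphere.
\end{proposition}
\begin{proof}
Assume \eqref{mult}. The functions $\langle P(x),P(y)\rangle$ and $\langle x,y\rangle^m$ are holomorphic in $x$, antiholomorphic in $y$, and agree for $x=y$. Hence they coincide. If $e_1,e_2$ are orthonormal, then $v=(P(e_1)+P(e_2))/\sqrt2$ is a unit vector and
\[
|\langle P(x),v\rangle|=\frac{|\langle x,e_1\rangle^m+\langle x,e_2\rangle^m|}{\sqrt2}\le\frac1{\sqrt2}\qquad(x\in S_X).
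\]
So $P(S_X)$ is not dense in $S_X$.
\end{proof}

\subsection{Green functions and Latt\`es maps}\label{green}
We recall some facts from \cite{DS}. Suppose that $\dim X=k+1<\infty$ and $P^{-1}(0)=\{0\}$. Then $P$ is a finite map and induces a holomorphic map $f:\PP^k\to\PP^k$. Its \textit{Green function} is $G=\lim_j m^{-j}\log\|P^j(\cdot)\|$. The restrictions of $G$ to affine charts are the local potentials of a positive closed current $T$ on $\PP^k$, with $f^*T=mT$. The measure $\mu=T^k$ is an invariant ergodic probability. When \eqref{mult} holds, $G=\log\|\cdot\|$.

A \textit{crystallographic group} is a discrete cocompact group $\GG$ of affine unitary maps of $\C^k$. Its translations form a lattice of finite index. We call $f$ a \textit{Latt\`es map} if $f\circ q=q\circ D$, where $q:\C^k\to\PP^k$ is a ramified covering whose fibers are the orbits of such a group, and $D$ is affine with linear part $\sqrt m\,U$, $U$ unitary. See \cite{Mil} for the case $k=1$.

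\begin{theorem}[Berteloot--Dupont {\cite[Th\'eor\`eme 1]{BD}}]\label{BD}
If $\mu$ is absolutely continuous with respect to Lebesgue measure, then $f$ is a Latt\`es map.
\end{theorem}

\section{A chaotic polynomial on a two dimensional space}

\begin{theorem}\label{example}
There is a norm on $X=\C^2$ for which
\[
P(x,y)=(x^3+y^3,\,-3x^2y)
\]
satisfies $\|P(w)\|=\|w\|^3$ for every $w\in X$. Every nonempty open subset of $S_X$ is mapped onto $S_X$ by some iterate of $P$, and the periodic points are dense in $S_X$. In particular, $P$ is chaotic on its limit sphere.
\end{theorem}

We first define the function $\|\cdot\|$ and study the dynamics. The triangle inequality is proved last.

Let $\Lambda=\Z+e^{2\pi i/3}\Z$, let $\sigma,\zeta,\wp$ be its Weierstrass functions \cite[Chapter XX]{WW}, and put $a=2\pi/\sqrt3$. The rotational symmetry of $\Lambda$ and Legendre's relation give, for $\omega\in\Lambda$,
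\begin{equation}\label{quasi}
\zeta(z+\omega)=\zeta(z)+a\bar\omega,\qquad \sigma(z+\omega)^2=\sigma(z)^2e^{a\bar\omega(2z+\omega)}.
\end{equation}
The same symmetry gives, for $|z|<1$,
\begin{equation}\label{laurent}
\zeta(z)=\frac1z-A(z),\qquad A(z)=\sum_{j\ge1}e_jz^{6j-1},\qquad e_j=\sum_{\omega\in\Lambda\setminus\{0\}}\omega^{-6j}.
\end{equation}
The entire map $\Theta=(\sigma^2\wp,\sigma^2)$ has no zeros. Every nonzero vector of $\C^2$ equals $t\,\Theta(z)$ for some $t$ and $z$, and $z$ is unique up to sign and translation by $\Lambda$. By \eqref{quasi}, the formula
\[
\|t\,\Theta(z)\|=|t|\,e^{a|z|^2}
\]
defines a continuous, absolutely homogeneous function on $\C^2$, which is positive away from $0$.

\begin{proof}[Proof that $\|P(w)\|=\|w\|^3$]
Let $\lambda=i\sqrt3$, so that $\lambda\Lambda\subset\Lambda$ and $|\lambda|^2=3$. By \eqref{quasi}, both coordinates of $\Theta(\lambda z)/\sigma(z)^6$ are elliptic functions, with poles only on $\Lambda$. By \eqref{laurent} their expansions at $0$ are $z^{-6}(1+O(z^6))$ and $-3z^{-4}(1+O(z^6))$. Hence they equal $\wp^3+c$ and $-3\wp^2$ for some constant $c$. That is,
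\[
\Theta(\lambda z)=Q(\Theta(z)),\qquad Q(x,y)=(x^3+cy^3,-3x^2y).
\]
It follows that $\|Q(w)\|=\|w\|^3$. Thus $Q$ vanishes only at $0$, so $c\ne0$. The change of variable $y\mapsto c^{1/3}y$ turns $Q$ into $P$. In the rest of the section we keep the coordinates of $Q$.
\end{proof}

\begin{proof}[Proof that $P|_{S_X}$ is chaotic]
The map $\Pi(z,\theta)=e^{i\theta-a|z|^2}\Theta(z)$ sends $\C\times\R$ continuously onto $S_X$, and $Q(\Pi(z,\theta))=\Pi(\lambda z,3\theta)$. The iterates of $(z,\theta)\mapsto(\lambda z,3\theta)$ expand any nonempty open set until it contains the product of a period parallelogram and an interval of length $2\pi$. The image of such a product under $\Pi$ is $S_X$.

Let $z\in\frac1j\Lambda$ with $3\nmid j$. Such points are dense in $\C$. Multiplication by $\lambda$ permutes the finite group $\frac1j\Lambda/\Lambda$, so $\lambda^pz-z\in\Lambda$ for some $p\ge1$. Then $Q^p$ acts on the circle $\Pi(\{z\}\times\R)$ as $\theta\mapsto3^p\theta+\theta_0$, and this map has dense periodic points.
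\end{proof}

\begin{proof}[Proof that $\|\cdot\|$ is a norm]
The function $\|\cdot\|$ is smooth outside the four complex lines that correspond to $z\in\frac12\Lambda$. It is continuous, and almost every real line misses these four lines. So it suffices to show that its real Hessian is nonnegative at each point $p=(\wp(z),1)$ with $z\notin\frac12\Lambda$.

Put $u(\xi)=\log\|(\xi,1)\|$ and $v=(1,0)-2u_\xi\,p$, where derivatives are taken at $\xi=\wp(z)$. Since
\[
p+tv=(1-2u_\xi t)\Big(\xi+\frac t{1-2u_\xi t},\,1\Big),
\]
Taylor's formula and homogeneity give
\[
\frac{\|(1+s)p+tv\|}{\|p\|}=|1+s|+\re\big((u_{\xi\xi}+2u_\xi^2)t^2\big)+u_{\xi\bar\xi}|t|^2+O\big((|s|+|t|)^3\big).
\]
We therefore need $|u_{\xi\xi}+2u_\xi^2|\le u_{\xi\bar\xi}$.

We have $u(\wp(z))=a|z|^2-2\log|\sigma(z)|$. In terms of the $\Lambda$-periodic function $Z(z)=\zeta(z)-a\bar z$, differentiation gives
\[
u_\xi\wp'=-Z,\qquad u_{\xi\xi}\wp'^2=\wp+Z\wp''/\wp',\qquad u_{\xi\bar\xi}|\wp'|^2=a.
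\]
The duplication formula for $\zeta$ reads $\wp''(z)/\wp'(z)=2Z(2z)-4Z(z)$. So the inequality to be proved is
\begin{equation}\label{K}
|K(z)|\le a,\qquad\text{where}\quad K(z)=\wp(z)+2Z(z)\big(Z(2z)-Z(z)\big).
\end{equation}

We claim that $K$ is $\frac12\Lambda$-periodic. Let $h\in\frac12\Lambda\setminus\Lambda$. Then $Z(h)=0=\wp'(h)$, and the addition formula for $\zeta$ gives
\[
\tau(z):=Z(z+h)-Z(z)=\frac{\wp'(z)}{2(\wp(z)-\wp(h))}.
\]
Differentiating the two expressions for $\tau$ we get $\wp(z)-\wp(z+h)=\tau\wp''/\wp'-2\tau^2$. Hence
\[
K(z+h)-K(z)=\wp(z+h)-\wp(z)+\tau\wp''/\wp'-2\tau^2=0.
\]
Every point lies within $1/\sqrt{12}$ of $\frac12\Lambda$. So we may assume that $r=|z|$ satisfies $0<r^2\le1/12$.

Put $\rho=ar^2<0.31$ and $B(z)=A(2z)-A(z)$. Substituting \eqref{laurent} and $\wp=z^{-2}+A'$ in \eqref{K}, we obtain
\begin{align*}
K&=-a\frac{\bar z}z(1-2\rho)+A'+\frac Az(1+2\rho)-\frac{2B}z(1-\rho)+2AB\\
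&=-a\frac{\bar z}z(1-2\rho)+\sum_{j\ge1}\big(6j+2-64^j(1-\rho)\big)e_jz^{6j-2}+2AB.
\end{align*}
The nonzero lattice points lie on concentric hexagons. The $n$th hexagon carries $6n$ points, of modulus $1$ if $n=1$ and at least $n\sqrt3/2$ in general. Therefore
\[
|e_j|\le6+6\cdot\frac{64}{27}\sum_{n\ge2}n^{-5}<6.6 .
\]
For $r^2\le1/12$ we have the following three bounds, whose left sides are largest at $r^2=1/12$:
\[
r^2(56-64ar^2)<3.06,\qquad\sum_{j\ge2}64^jr^{6j-4}\le\frac{144}{702}<0.21,
\]
\[
6.6^2\,r^{-4}\sum_{j\ge1}r^{6j}\sum_{j\ge1}64^jr^{6j}\le\frac{6.6^2\cdot144}{1727\cdot26}<0.14 .
\]
They control, respectively, the term $j=1$, the terms $j\ge2$, and $2AB$. As $2a^2=8\pi^2/3>26$, we conclude that
\[
|K|\le a-2a^2r^2+\big(6.6\,(3.06+0.21)+0.14\big)r^2\le a-4r^2.\qedhere
\]
\end{proof}

\begin{remark}
Any $\lambda\in\Lambda$ with $|\lambda|>1$ gives, in the same way, a polynomial of degree $|\lambda|^2$ which is chaotic on the sphere of the same norm. The choice of lattice, on the other hand, matters. For $\Z+i\Z$ we have $a=\pi$ and $g=\sum_{\omega\neq0}\omega^{-4}=3.15\ldots$, and the same computation gives $K(r)=-\pi-(10g-2\pi^2)r^2+O(r^4)$ for small real $r$. So \eqref{K} fails, and the corresponding basin is not convex.
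\end{remark}

\begin{remark}
The complex tangent line to the sphere at $\Theta(z)$ has slope $\wp+\wp'/(2Z)$. This expression is known as Hitchin's formula. It is used in \cite{CFL} to study critical points of Green functions on tori.
\end{remark}

\section{Rigidity on finite dimensional spaces}

\begin{theorem}\label{rigidity}
Let $X$ be a complex normed space of finite dimension $n\ge2$, and let $P$ be a homogeneous polynomial of degree $m\geq2$ on $X$ with an orbit dense in its limit sphere. Then $n=2$, and $P$ induces a Latt\`es map $f$ on $\PP^1$. More precisely, in a suitable coordinate $f(\wp(z))=\wp(\lambda z+b)$, where $\wp$ is the Weierstrass function of some lattice.
\end{theorem}

Together with Theorem \ref{example} and the map $z\mapsto z^2$, this gives the following.

\begin{corollary}
Let $n\ge1$. Some norm on $\C^n$ admits a nonlinear homogeneous polynomial with an orbit dense in its limit sphere if and only if $n\le2$.
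\end{corollary}

Throughout the section $X$ and $P$ are as in Theorem \ref{rigidity} and $\|P\|=1$. Thus \eqref{mult} holds, and $G=\log\|\cdot\|$ satisfies $G\circ P=mG$.

\subsection{The Levi form of the norm}
If the norm is differentiable at $x\neq0$, let $\varphi_x$ be the unique functional with $\varphi_x(x)=1$ and $\|\varphi_x\|=1/\|x\|$. Then $DG(x)=\re\varphi_x$, and $x\mapsto\varphi_x$ is continuous on its domain, which is a $G_\delta$ set of full measure.

By Alexandrov's theorem, at almost every $x$ the norm has a second order Taylor expansion and $x\mapsto\varphi_x$ is differentiable relative to its domain \cite[Chapter 13]{RW}. The Hessian so obtained is the density of the absolutely continuous part of the distributional Hessian \cite[Chapter 6]{EG}. We call these points \textit{Alexandrov points}. At such a point, let
\[
\LL_x(v)=\tfrac14\big(D^2G(x)(v,v)+D^2G(x)(iv,iv)\big)
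\]
be the Levi form of $G$. It is a nonnegative Hermitian form, and $\LL_x(x)=0$.

We distinguish two cases, according to whether or not $\LL_x$ is positive definite on $\ker\varphi_x$ for a set of $x$ of positive measure. In the first case we obtain the conclusion of the theorem. In the second we reach a contradiction.

\subsection{The nondegenerate case}
Put $k=n-1$. We use the notation of Section \ref{green}.

\begin{proof}[Proof that $f$ is a Latt\`es map]
Let $g$ be a local potential of $T$, and let $\LL$ be its Levi form, defined almost everywhere. The mollifications of $g$ converge to $g$ locally uniformly. Their Levi forms dominate the mollifications of $\LL$, which converge to $\LL$ almost everywhere. The continuity of the Monge--Amp\`ere operator under uniform limits and Fatou's lemma give $\mu\ge c\det\LL\,dV$ with $c>0$. So $\mu$ is not singular.

If $\mu$ charged a Lebesgue null set $E$, then $\bigcup_jf^{-j}(E)$ would be Lebesgue null and, by ergodicity, of full $\mu$-measure. Hence $\mu$ is absolutely continuous, and Theorem \ref{BD} applies.
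\end{proof}

\begin{proof}[Proof that $n=2$]
Let $\GG,q,D,U$ be as in Section \ref{green}, and let $\mathcal T$ be the quotient of $\C^k$ by the translations in $\GG$. We first recall why $q^*T$ is a constant positive definite form (compare \cite{BL01,Du}). On the torus $\mathcal T$ we have $q^*T=H+dd^cw$, with $H$ constant and $w$ continuous. The form $H$ is positive definite because $\mathcal T\to\PP^k$ is finite. Since $f^*T=mT$,
\[
q^*T=(U^j)^*H+m^{-j}dd^c(w\circ D^j)\qquad\text{for every }j.
\]
Letting $U^j\to I$ along a subsequence, we get $q^*T=H$.

Suppose that an element of $\GG$ fixes $p$, and that its linear part has an eigenvector $v$ whose eigenvalue has order at least $3$. Then $q(p+tv)=q(p)+O(|t|^3)$. A local potential $g$ of $T$ is Lipschitz, being the logarithm of a norm. So $g(q(p+tv))=g(q(p))+O(|t|^3)$. But this function of $t$ is a positive multiple of $|t|^2$ plus a harmonic function, and averaging over small circles gives a contradiction. Therefore every nontrivial element of a stabilizer has order two. In particular, stabilizers are abelian.

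Call an element of $\GG$ a reflection if its fixed set is a complex hyperplane, and let $\GG'$ be the normal subgroup generated by the reflections. The fixed sets of the other nontrivial elements project onto an analytic set $E\subset\PP^k$ of codimension at least two. The group $\GG/\GG'$ acts freely on the connected space $(\C^k\setminus q^{-1}(E))/\GG'$, with quotient $\PP^k\setminus E$. This quotient is simply connected, so $\GG=\GG'$.

Two reflections with parallel hyperplanes have the same linear part. Two reflections with nonparallel hyperplanes have a common fixed point, so they commute. Hence the linear parts of $\GG$ form an abelian group, which is diagonal in suitable unitary coordinates. The forms $i\,dz_j\wedge d\bar z_j$, $1\le j\le k$, then give $k$ independent classes in $H^2(\mathcal T;\R)^{\GG}\cong H^2(\PP^k;\R)\cong\R$. So $k=1$. The linear parts of $\GG$ are $\pm1$, and thus $q$ is a Weierstrass function, up to a translation and a M\"obius map.
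\end{proof}

\subsection{The degenerate case}
Assume now that for almost every $x$ there is $v\ne0$ with $\varphi_x(v)=0$ and $\LL_x(v)=0$.

Let $\Sigma$ be the set of $x\neq0$ such that the norm is differentiable at every $P^k(x)$, $k\ge0$. Preimages of null sets under $P$ are null, so $\Sigma$ is a $G_\delta$ set of full measure. For $x\in\Sigma$ define the algebraic sets
\[
\gamma_N(x)=\{z\in X:\ \varphi_{P^k(x)}(P^k(z))=1\text{ for }0\le k\le N\},\qquad\gamma(x)=\bigcap_N\gamma_N(x).
\]
Then $x\in\gamma(x)$, $P(\gamma(x))\subset\gamma(P(x))$, and $\gamma(tx)=t\gamma(x)$ for $t\ne0$. We write $\dim_x$ for the local dimension at $x$, and we use the standard theorems on dimensions of fibers \cite[Chapter 3]{Mum}.

\begin{lemma}\label{leaf}
There is a point $x\in\Sigma\cap S_X$ with dense orbit in $S_X$ such that $s=\dim_x\gamma(x)\ge1$ and the following holds. If $\Gamma$ is an $s$-dimensional irreducible component of $\gamma(x)$ through $x$, there are a linear map $L:X\to\C^s$ and a constant $C$ such that, for infinitely many $k$,
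\begin{equation}\label{growth}
\|z\|\le C(1+|Lz|)\qquad\text{for all }z\in P^k(\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: an algebraic parameter space.} Let $s$ be the minimum of $\dim_x\gamma(x)$ over $\Sigma$. At a point where it is attained, $\gamma=\gamma_N$ for some $N$. Fix this $N$ and consider the continuous map
\[
\Psi:\Sigma\to X\times(X^*)^{N+1},\qquad\Psi(x)=(x,\varphi_x,\varphi_{P(x)},\dots,\varphi_{P^N(x)}).
\]
By the upper semicontinuity of fiber dimension, there is a nonempty open set $\Omega\subset X$ such that
\[
\dim_x\gamma_N(x)=\dim_x\gamma(x)=s\qquad\text{for all }x\in\Sigma\cap\Omega.
\]
By Noetherianity we may shrink $\Omega$ until the Zariski closure $Y$ of $\Psi(\Sigma\cap\Omega)$ is unchanged by any further shrinking. Since $\Psi$ is continuous, we then have:
\begin{itemize}
\item[$(*)$] given a proper algebraic subset of $Y$, we can shrink $\Omega$ so that $\Psi(\Sigma\cap\Omega)$ avoids it.
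\end{itemize}
In particular $Y$ is irreducible. Every $y=(x,\varphi_0,\dots,\varphi_N)\in Y$ satisfies $\varphi_k(P^k(x))=1$ for $0\le k\le N$.

\textit{Step 2: $s\ge1$.} Let $p$ be the projection of $Y$ to $(X^*)^{N+1}$. By $(*)$ we may assume that, near each point of $\Psi(\Sigma\cap\Omega)$, the set $Y$ is smooth and $p$ has constant rank. Choose $x\in\Sigma\cap\Omega$ such that all the $P^k(x)$ are Alexandrov points and such that $\varphi_x(v)=0$ and $\LL_x(v)=0$ for some $v\ne0$.

On $\ker\varphi_x$ the Hessian of the norm is $\|x\|D^2G(x)$. This Hessian is nonnegative on $X$, so $\LL_x(v)=0$ forces $v$ to lie in its kernel. As $DG(x)v=0$, we get $D^2G(x)(v,\cdot)=0$. In other words, the derivative of $\varphi$ at $x$ in the direction $v$ vanishes.

The same holds at $P^k(x)$ in the direction $v_k=DP^k(x)v$. Indeed, $G\circ P^k=m^kG$ gives
\[
\varphi_{P^k(x)}(v_k)=m^k\varphi_x(v)=0,\qquad\LL_{P^k(x)}(v_k)=m^k\LL_x(v)=0.
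\]
So the derivative of $\Psi$ at $x$ sends $v$ to $(v,0,\dots,0)$. Since $\Sigma$ is dense and $\Psi(\Sigma\cap\Omega)\subset Y$, this vector is tangent to $Y$. By the constant rank theorem, the fiber of $p$ through $\Psi(x)$ has positive dimension at that point. The first coordinate embeds this fiber in $\gamma_N(x)$. Hence $s\ge1$.

\textit{Step 3: uniform growth.} Let $W\subset X\times Y$ be the set of pairs $(z,y)$, with $y=(x,\varphi_0,\dots,\varphi_N)$, such that $\varphi_k(P^k(z))=1$ for $0\le k\le N$. It contains the irreducible set $\Delta$ given by $z=x$. Let $W'$ be the union of the irreducible components of $W$ that contain $\Delta$. By $(*)$ we may assume that, for $x\in\Sigma\cap\Omega$, the point $(x,\Psi(x))$ lies on no other component. The fiber of $W\to Y$ has dimension $s$ at such a point, so $\dim W'\le\dim Y+s$.

Embed $X$ in $\PP^n$, and let $W_\infty$ be the part at infinity of the closure of $W'$ in $\PP^n\times Y$. Then $\dim W_\infty<\dim Y+s$. Using $(*)$ once more, we may assume that the fibers of $W_\infty$ over $\Psi(\Sigma\cap\Omega)$ have dimension less than $s$.

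By Baire's theorem there is $x_0\in\Sigma\cap\Omega$ such that $x=x_0/\|x_0\|$ has dense orbit in $S_X$. Choose $L:X\to\C^s$ so that the projectivization of $\ker L$ misses the fiber of $W_\infty$ over $\Psi(x_0)$. By compactness there is a constant $C$ such that $\|z\|\le C(1+|Lz|)$ whenever $x'\in\Sigma$ is close enough to $x_0$ and $(z,\Psi(x'))\in W'$.

This bound applies to every irreducible algebraic subset of $\gamma(x')$ that passes through $x'$. Indeed, the product of such a set with $\{\Psi(x')\}$ lies in a component of $W$ through $(x',\Psi(x'))$, hence in $W'$. Since $\gamma(tx')=t\gamma(x')$, the same is true, with another constant, for all $x'\in\Sigma$ close to $x$.

Finally, $P^k(\Gamma)$ is an irreducible algebraic subset of $\gamma(P^k(x))$ through $P^k(x)$. As $P^k(x)$ is close to $x$ for infinitely many $k$, we obtain \eqref{growth}.
\end{proof}

Fix $x$, $\Gamma$ and $L$ as in the lemma. Since $\varphi_x=1$ on $\Gamma$, we have $G\ge0$ on $\Gamma$. The next lemma shows that $G$ grows at least linearly as we move away from $\Gamma\cap S_X$ inside $\Gamma$.

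\begin{lemma}\label{linear}
Let $u$ be a real-valued convex function on the complex affine hull of $\Gamma$, with $u\le0$ on $\Gamma\cap S_X$. Then there is $M>0$ such that $u\le MG$ on $\Gamma\cap\{G<1\}$.
\end{lemma}
\begin{proof}
Let $k$ run through the integers for which \eqref{growth} holds, and put $h_k=m^{-k}\log^+|LP^k|$. On $\Gamma$ we have $\log\|P^k\|=m^kG\ge0$. So \eqref{growth} implies that $h_k\to G$ uniformly on $\Gamma$. Let $M>0$ be an upper bound for $u$ on the compact set $\Gamma\cap\{G\le2\}$.

Let $\xi\in\Gamma$ with $0<G(\xi)<1$, and take $k$ so large that $0<h_k(\xi)<1$ and $|h_k-G|\le 1$ on $\Gamma$. The set
\[
C_k=\{z\in\Gamma:\ LP^k(z)\in\C\,LP^k(\xi)\}
\]
is cut out of $\Gamma$ by $s-1$ equations, so it has no isolated points. Its open subset $O=C_k\cap\{0<h_k<1\}$ is bounded. On $O$, the function $h_k$ is locally the real part of a holomorphic function. Hence $u-Mh_k$ satisfies the maximum principle on $O$.

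At the boundary points of $O$ where $h_k=1$ we have $u-Mh_k\le0$. Therefore
\[
u(\xi)-Mh_k(\xi)\le\sup\{u^+(z):\ z\in\Gamma,\ h_k(z)=0\}.
\]
The right side tends to $0$, because $h_k\to G$ uniformly and $u\le0$ on $\Gamma\cap\{G=0\}$.
\end{proof}

\begin{lemma}\label{face}
The set $\Gamma$ is a complex affine subspace, and $\Gamma\cap S_X$ is a convex neighborhood of $x$ in $\Gamma$.
\end{lemma}
\begin{proof}
The face $F=\{z\in S_X:\varphi_x(z)=1\}$ is compact and convex, and contains $\Gamma\cap S_X$. Apply Lemma \ref{linear} to $u=\operatorname{dist}(\cdot,F)$. Let $\xi\in\Gamma$ be close to $x$, let $\xi'$ be a point of $F$ nearest to $\xi$, and let $\psi$ be a functional of norm one with $\psi(\xi)=\|\xi\|$. Since $\varphi_x(\xi-\xi')=0$,
\[
\frac{u(\xi)}M\le G(\xi)\le\|\xi\|-1\le\re\psi(\xi-\xi')\le\|\psi-\varphi_x\|\,u(\xi).
\]
The norm is differentiable at $x$, so $\psi\to\varphi_x$ as $\xi\to x$. Hence $u(\xi)=0$ for $\xi$ near $x$. That is, a neighborhood of $x$ in $\Gamma$ lies in $F$.

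Let $E$ be the complex affine hull of $\Gamma$. Suppose that $x$ is not interior to $F\cap E$ in $E$. Then there is a nonconstant complex affine function on $E$ whose real part attains its maximum over $F\cap E$ at $x$. By the maximum principle this function is constant on the irreducible set $\Gamma$, hence on $E$, a contradiction.

So $F\cap E$ is a neighborhood of $x$ in $E$. On this neighborhood the polynomial $\varphi_{P^k(x)}\circ P^k$ has modulus at most $1$, and it equals $1$ at $x$. It is therefore identically $1$ on $E$. Thus $\Gamma\subset E\subset\gamma(x)$, and since $\dim_x\gamma(x)=s$ we get $E=\Gamma$.
\end{proof}

\begin{proof}[Proof that the degenerate case is impossible]
Let $v\neq0$ be parallel to $\Gamma$, and let $D=\{t\in\C:x+tv\in S_X\}$. By Lemma \ref{face}, $D$ is a compact convex neighborhood of $0$. Apply Lemma \ref{linear} to $u(z)=\mathfrak p(z-x)-1$, where $\mathfrak p$ is the Minkowski functional of $(\Gamma\cap S_X)-x$ in $\Gamma-x$. We obtain
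\begin{equation}\label{normal}
G(x+(1+r)tv)\ge r/M\qquad\text{for }t\in\partial D\text{ and small }r>0.
\end{equation}

Put $g_k(t)=P^k(x+tv)$ and $d=m^k$, so that $\|g_k(t)\|=\|x+tv\|^d$. Below, the constants do not depend on $k$. Within distance $1/d$ of $D$ we have $\|g_k\|\le e^{\|v\|}$, so Cauchy's estimates give $\|g_k''\|\le C_1d^2$ on $D$. By \eqref{normal}, $\|g_k((1+r)t)\|\ge e^{dr/M}$ for $t\in\partial D$ and small $r>0$. Letting $r\to0$ we get $\|g_k'\|\ge c_1d$ on $\partial D$, with $c_1>0$. Hence
\[
\|g_k(t')-g_k(t)\|\ge c_1d\,|t'-t|-C_1d^2|t'-t|^2\qquad(t,t'\in\partial D).
\]
Let $t(\theta)$ parametrize $\partial D$ by arc length. On a convex curve, short arcs are comparable to their chords. So there are $\delta,\varepsilon>0$ such that
\begin{equation}\label{oscillation}
\|g_k(t(\theta+\delta/d))-g_k(t(\theta))\|\ge\varepsilon\qquad\text{for all }\theta\text{ and }k.
\end{equation}

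Now let $e$ be an extreme point of the unit ball. The orbit of $x$ is dense, so $g_k(0)=P^k(x)\to e$ along a subsequence. Let $\nu$ be the harmonic measure of $\partial D$ at $0$. The image of $\nu$ under $g_k$ is a probability on $S_X$ with barycenter $g_k(0)$. As $e$ is extreme, these probabilities converge to the point mass at $e$ along the subsequence. That is, $g_k\to e$ in $\nu$-measure.

By the theorem of F.~and M.~Riesz, harmonic measure and arc length have the same null sets on a rectifiable Jordan curve \cite[Theorem 6.8]{Pom}. Since the $g_k$ are bounded, $\int\|g_k(t(\theta))-e\|\,d\theta\to0$ along the subsequence. This contradicts \eqref{oscillation} and completes the proof of Theorem \ref{rigidity}.
\end{proof}

\section{Existence on infinite dimensional Hilbert spaces}

In this section we define polynomials on an increasing sequence of finite dimensional subspaces of $\ell_2$ whose union is dense. They are uniformly bounded on the unit balls, so by polarization they extend to a continuous polynomial on $\ell_2$.

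\subsection{Real scalars}\label{secreal}

\begin{theorem}\label{real}
There is a $2$-homogeneous polynomial $P$ on real $\ell_2$ such that $\|P(x)\|=\|x\|^2$ for every $x$, and such that $P$ is topologically mixing and chaotic on the unit sphere.
\end{theorem}

The polynomials $\|x\|^{2j}P(x)$ then give examples of every even degree.

\begin{proof}
Suppose that $P:E\to\ell_2$ is $2$-homogeneous, $\dim E<\infty$, and $\|P(a)\|=\|a\|^2$ on $E$. Let $y$ and $z$ be unit vectors with $z\perp E$. The quadratic form $2(\|a\|^2-\langle P(a),y\rangle)$ is nonnegative on $E$. So it equals $\|La\|^2$ for a linear map $L:E\to\ell_2$, whose range we take orthogonal to $E$, $z$, $y$ and $P(E)$. The formula
\begin{equation}\label{realext}
P(a+tz)=P(a)+t^2y+t\,La
\end{equation}
extends $P$ to $E\oplus\R z$, with $P(z)=y$ and $\|P(a+tz)\|^2=(\|a\|^2+t^2)^2$. In particular, any given vector can be added to the domain.

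Let $x$ be a unit vector and $n\ge1$. We now extend $P$ so as to control the orbit of a point near $x$. Add $x_0=x$ to the domain and choose a unit vector $g_0$ orthogonal to the domain. Suppose that we have unit vectors $x_j\in E$ and $g_j\perp E$, where $E$ is the current domain. Put $x_{j+1}=P(x_j)$, and use \eqref{realext} with $z=g_j$ and $y=-x_{j+1}$. Then $\|Lx_j\|=2$. The unit vector $g_{j+1}=Lx_j/2$ is orthogonal to $E+\R g_j+\R x_{j+1}$, and
\[
P(\cos\theta\,x_j+\sin\theta\,g_j)=\cos2\theta\,x_{j+1}+\sin2\theta\,g_{j+1}\qquad(\theta\in\R).
\]
Enlarge the domain to $E+\R g_j+\R x_{j+1}$ and repeat.

Take $\theta=\pi/2^{n+1}$ and $x'=\cos\theta\,x+\sin\theta\,g_0$. Then $\|x'-x\|\le2^{1-n}$ and $P^n(x')=g_n$. Since $g_n$ is orthogonal to the domain, \eqref{realext} allows us to prescribe $P(g_n)$. So we can arrange that $P^{n+1}(x')$ is any given unit vector $y$. Alternatively, we can arrange that $P^{n+1}(x')=x'$.

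Start from $E=\{0\}$. Carry out both constructions, one after another, for all $n\geq1$ and all $x,y$ in a countable dense subset of the sphere. The union of the domains is dense, and the resulting polynomial satisfies $\|P(x)\|=\|x\|^2$. The first construction makes it mixing on the sphere, and the second makes its periodic points dense there.
\end{proof}

\subsection{Complex scalars}
Proposition \ref{nohilbert} excludes the complex analogue of Theorem \ref{real}. It becomes true if the limit sphere may be deformed by an arbitrarily small amount.

\begin{theorem}\label{complex}
Let $m\ge3$ and $\varepsilon=3/(2^m-2)$. There is an $m$-homogeneous polynomial $P$ on complex $\ell_2$ with an orbit whose closure is $J_P$, such that radial projection is a homeomorphism from $J_P$ onto the limit sphere and
\[
J_P\subset\{x:\ r_P\le\|x\|\le(1+\varepsilon)r_P\}.
\]
\end{theorem}

\begin{proof}
Note that $\varepsilon\le1/2$. We extend $P$ while maintaining the inequality
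\begin{equation}\label{near}
\big|\,\|P(x)\|^2-\|x\|^{2m}\big|\le\varepsilon\|x\|^{2m}.
\end{equation}
Suppose that it holds on a finite dimensional domain $E$, and let $y,z$ be unit vectors with $z\perp E$. For $0<l<m$ choose linear isometries $U_l$ from the Hilbert tensor powers $E^{\otimes l}$ into $\ell_2$. We take their ranges orthogonal to each other and to $E$, $z$, $y$ and $P(E)$. Define
\[
P(a+tz)=P(a)+t^my+\sum_{l=1}^{m-1}\binom ml^{1/2}t^{m-l}\,U_l(a^{\otimes l}).
\]
With $\alpha=\|a\|^2$ and $\beta=|t|^2$,
\begin{align*}
\big|\,\|P(a+tz)\|^2-(\alpha+\beta)^m\big|&=\big|\,\|P(a)\|^2-\alpha^m+2\re\langle P(a),t^my\rangle\big|\\
&\le\varepsilon\alpha^m+3(\alpha\beta)^{m/2}.
\end{align*}
Pairing the terms $l$ and $m-l$ of the binomial expansion gives
\[
(\alpha+\beta)^m\ge\alpha^m+(2^m-2)(\alpha\beta)^{m/2}.
\]
So \eqref{near} holds on $E\oplus\C z$.

Let $x,y$ be unit vectors and $\delta>0$. Add $x_0=x$ to the domain and choose $w_0$ of norm $\delta$, orthogonal to the domain. Suppose that $x_j\in E$ and $0\neq w_j\perp E$. Put $x_{j+1}=P(x_j)$, and extend $P$ to $z=w_j/\|w_j\|$, taking for $P(z)$ a unit vector orthogonal to $E'=E+\C z+\C x_{j+1}$. Then $P(x_j+w_j)=x_{j+1}+w_{j+1}$, where $w_{j+1}\perp E'$ and
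\[
\|w_{j+1}\|^2=(\|x_j\|^2+\|w_j\|^2)^m-\|x_j\|^{2m}\ge m\|x_j\|^{2m-2}\|w_j\|^2.
\]
Enlarge the domain to $E'$ and repeat. At each step the ratio $\|w_j\|^2/\|x_j\|^2$ is multiplied by at least $m/(1+\varepsilon)\ge2$.

When this ratio is large enough, we put $P(w_j/\|w_j\|)=y$ instead. By \eqref{near} and polarization, $P$ is Lipschitz on bounded sets, with constants depending only on $m$ and the bound. So $P^{j+1}(x+w_0)/\|w_j\|^m$ is within $\delta$ of $y$.

Do this for all $x,y$ in a countable dense subset of the sphere and all $\delta=1/n$. We obtain a polynomial on $\ell_2$ that satisfies \eqref{near} and for which $x\mapsto P(x)/\|P(x)\|$ is transitive on the unit sphere.

By \eqref{near}, the limit $\rho(x)=\lim_k\|P^k(x)\|^{1/m^k}$ exists, is continuous and absolutely homogeneous, and satisfies
\[
\rho(P(x))=\rho(x)^m,\qquad(1-\varepsilon)^{\frac1{2m-2}}\|x\|\le\rho(x)\le(1+\varepsilon)^{\frac1{2m-2}}\|x\|.
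\]
The basin of $0$ is $\{\rho<1\}$, so $J_P=\{\rho=1\}$. Radial projection conjugates $P|_{J_P}$ to the transitive map above. Hence $J_P$ is the closure of an orbit.

Finally, $J_P$ does not meet the limit ball, and $r_P\ge(1+\varepsilon)^{-1/(2m-2)}$. So for $x\in J_P$,
\[
1\le\frac{\|x\|}{r_P}\le\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^{1/4}\le1+\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
The function $\rho$ is an equivalent quasi-norm on $\ell_2$, and $P$ has an orbit dense in its limit sphere with respect to $\rho$. We do not claim that $\rho$ satisfies the triangle inequality. Whether a true norm with this property exists on an infinite dimensional complex space is the case of the problem that remains open.
\end{remark}

\end{document}
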